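\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\OO}{\mathcal O}
\newcommand{\ue}{u_{\star,\varepsilon}}
\newcommand{\ub}{\overline u_{\star,\varepsilon}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Capture times on Zoll surfaces]{Capture times of L\'evy flights on Zoll surfaces: an elementary proof}
\author{Claude}
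\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chaubet, Godfried and Tzou showed that the expected time for a geodesic L\'evy flight on a Zoll surface to enter a small ball detects the degree of conjugate points. We give a short proof of their theorem that uses neither microlocal analysis nor normal forms. It rests on a renewal identity, the second resolvent formula, and the first variation of the distance from a point to a geodesic. The proof covers every L\'evy exponent. At the critical exponent it gives a logarithmic divergence, which corrects the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed connected Riemannian surface $(\Sigma,g)$ and a number $\alpha\in\left]0,1\right[$. The geodesic L\'evy flight of Applebaum and Estrade \cite{AE} is a c\`adl\`ag Feller process $(X_t)$ whose generator acts on smooth functions by
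\begin{equation}\label{eq:A}
A\phi(x)=c_\alpha\,\mathrm{p.v.}\!\int_{T_x\Sigma}\frac{\phi(\exp_xv)-\phi(x)}{|v|^{2+2\alpha}}\,\dd v,
\qquad c_\alpha=\frac{4^\alpha\Gamma(1+\alpha)}{\pi|\Gamma(-\alpha)|}.
\end{equation}
Given a target $p_\star\in\Sigma$ and a radius $\eps>0$, put
$$
B=B(p_\star,\eps),\qquad T=\inf\{t\geqslant0: X_t\in B\},\qquad \ue(p)=\E_p[T],
$$
and let $\ub$ be the mean of $\ue$ over $\Sigma$.

The behaviour of these quantities as $\eps\to0$ was determined in \cite{CGLT} for flat tori, Anosov manifolds and round spheres. On the round $2$-sphere, $\ub-\ue$ blows up at the antipode of $p_\star$ when $4\alpha<1$. Chaubet, Godfried and Tzou \cite{CGT} then treated \emph{Zoll surfaces}, on which every geodesic is a simple closed curve of length $2\pi$. They found that the rate of blow-up at a conjugate point depends on its degree.

We recall the definition from \cite[\S\S2.3--2.4]{CGT}. Parametrize the geodesics $\gamma_\theta$ issued from $p_\star$ by their initial angle, and let $\tau(\theta)$ be the first conjugate time along $\gamma_\theta$. The \emph{degree} of the direction $\theta$ is
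$$
\inf\{k\geqslant1:\tau^{(k)}(\theta)\neq0\}\in\mathbb N_{\geqslant1}\cup\{\infty\}.
$$
A point $p$ is \emph{conjugate} to $p_\star$ if $p=\gamma_\theta(\tau(\theta))$ for some $\theta$. Its \emph{degree} is the supremum of the degrees of these directions. Our aim is a simple proof of the following form of \cite[Theorem~1.1]{CGT}.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be an orientable Zoll surface and $0<\alpha<1$. Then $\ue$ is continuous on $\Sigma$ and, as $\eps\to0$,
\begin{equation}\label{eq:mean}
\ub\sim\overline c_\alpha\,\eps^{2(\alpha-1)},\qquad
\overline c_\alpha=|\Sigma|\,\frac{\Gamma(1-\alpha)\Gamma(2-\alpha)}{4^\alpha\pi}.
\end{equation}
Moreover, let $p\neq p_\star$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $p$ is not conjugate to $p_\star$, then $\ub-\ue(p)=\OO(1)$.
\item If $p$ is conjugate to $p_\star$ with finite degree $k$, then for some $c>0$
$$
\ub-\ue(p)\ \begin{cases}
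\ \sim c\,\eps^{-1+4\alpha+1/(k+1)}&\text{if }4\alpha<k/(k+1),\\
\ \sim c\log(1/\eps)&\text{if }4\alpha=k/(k+1),\\
\ =\OO(1)&\text{if }4\alpha>k/(k+1).
\end{cases}
$$
\item If $p$ is conjugate to $p_\star$ with infinite degree and $4\alpha<1$, there are $D>0$ and $f:\left]0,\infty\right[\to\left]0,1\right]$ such that $\eps^{-\delta}f(\eps)\to\infty$ for every $\delta>0$ and, for small $\eps$,
$$
D^{-1}\eps^{-1+4\alpha}f(\eps)\leqslant\ub-\ue(p)\leqslant D\,\eps^{-1+4\alpha}f(\eps).
$$
\item If $p$ is the only conjugate point of $p_\star$, then its degree is infinite. If also $4\alpha<1$, then $\ub-\ue(p)\sim c\,\eps^{-1+4\alpha}$ for some $c>0$.
\end{enumerate}
\end{theorem}

This statement differs from that of \cite{CGT} in three ways. First, continuity and (i)--(iv) are stated there only for $\alpha<1/2$. Second, the point $p=p_\star$ has to be excluded from (i), since $\ue(p_\star)=0$. Third, \cite{CGT} asserts the bound $\OO(1)$ in (ii) also when $4\alpha=k/(k+1)$. That endpoint claim is false: we prove that the difference diverges logarithmically, and Remark~\ref{rem:critical} shows that the case occurs.

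An orientable Zoll surface has area $4\pi$ \cite{Wei}, so $\overline c_\alpha$ is the same constant as for the round sphere.\footnote{It agrees with the formula given in \cite{CGLT} for dimension $n\geqslant3$, continued to $n=2$. The value displayed separately for $n=2$ in the arXiv version of that paper has an extra factor $\pi^{-1}$.}

\subsection*{Strategy of proof}
Let $J$ be the part of \eqref{eq:A} that describes long jumps. It dominates a multiple of the uniform measure, so the flight restarts from a uniform point at the times of a Poisson process. This expresses $\ue$ exactly in terms of the probability of capture before the first restart. That probability is proportional to the potential of an explicit density on $B$, up to a factor $1+o(1)$ which is uniform on $\Sigma$. Because the error is relative, no boundary value problem has to be solved.

The potential operator $U$ of the flight killed at the first restart is then compared with $G=(1-\Delta)^{-\alpha}$. The second resolvent formula and one $L^2$ estimate give
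$$
U=G+GJG+(\text{a bounded kernel}).
$$
Finally, for $4\alpha<1$, the term $GJG$ contributes to $\ub-\ue(p)$ an amount comparable to
$$
\int\bigl(\eps+d(p,\gamma_\theta)\bigr)^{4\alpha-1}\dd\theta .
$$
The distance $d(p,\gamma_\theta)$ vanishes to order $k+1$ at a direction of degree $k$, and all the regimes in the theorem follow.

Apart from textbook material, we quote four results: the construction of the process, the number of conjugate points on a closed geodesic, the short-time expansion of the heat kernel, and Riesz's formula for the equilibrium measure of a disc. Each is stated where it is needed. No result of \cite{CGT} or \cite{CGLT} is used.

\subsection*{Related works}
The proof in \cite{CGT} writes $A$ as a pseudodifferential operator plus a Fourier integral operator; see also \cite{HU,Tul}. It combines a parametrix in this calculus with the analysis of a nonlocal boundary value problem from \cite{CGLT} and with normal forms for the exponential map. That route also gives the microlocal structure of $A$ and a rate in \eqref{eq:mean}, which ours does not. We keep from those two papers the separation of short and long jumps, the use of Riesz's density, and the idea that the correction comes from the term with exactly one long jump.

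The other tools also have precedents. Extracting restarts from a minorization is the splitting method of Athreya--Ney and Nummelin \cite{AN,Num}. Renewal formulas like Lemma~\ref{lem:renewal} are standard for processes with resetting \cite{EM}, and comparing hitting probabilities with potentials is classical \cite{BG}. The kernel of the fractional Laplacian on a manifold is obtained from the heat kernel in \cite{ACM,CFS}. Lemma~\ref{lem:L2} adapts C\'ordoba's $L^2$ argument for the Kakeya maximal function \cite{Cor}, and the Jacobian in its proof is the rotational curvature of Phong and Stein \cite{PS}.

\subsection*{Organization of the article}
The geometry is in \S\ref{sec:zoll}, and \S\ref{sec:background} collects facts about Riesz potentials. The operator $U$ is defined and expanded in \S\ref{sec:generator}. Theorem~\ref{thm:main} is proved in \S\ref{sec:expected}.

\section{Preliminaries on Zoll surfaces}\label{sec:zoll}

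From here on $\Sigma$ is an oriented Zoll surface and $M$ is its unit tangent bundle. We write $d$ for the distance, $\dd x$ for the area measure, and $\dd z$ for arclength on a fibre $S_x\Sigma$ of $M$. The mean of a function is $\Pi\phi=\overline\phi$. An operator and its kernel are denoted by the same letter. The notation $a\asymp b$ means $C^{-1}b\leqslant a\leqslant Cb$.

\subsection{Jacobi fields}
For $z\in M$, let $\gamma_z$ be the geodesic with initial velocity $z$ and $N_z$ its positive unit normal. Let $X$ be the geodesic vector field on $M$, let $V$ generate the rotations of the fibres, and put $H=[V,X]$. Moving $z$ along $V$ or $H$ produces the Jacobi fields $y_VN_z$ and $y_HN_z$, where
$$
y_V(0)=0,\quad y_V'(0)=1,\qquad y_H(0)=1,\quad y_H'(0)=0 .
$$
Their Wronskian is constant, so $y_V$ and $y_H$ have no common zero. On an orientable Zoll surface, $y_V$ has exactly one zero $\tau(z)$ in $\left]0,2\pi\right[$; see \cite{Bes} and \cite[\S2]{LM}. This zero is simple, so $\tau$ is smooth.

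Normal coordinates centred at a point, together with an orthonormal frame parallel along the rays from that point, give coordinates $z=(x,\theta)$ on $M$. We call them \emph{radial coordinates}. In them $V=\partial_\theta$. Over $x=0$, the fields $X$ and $H$ are the $x$-derivatives in the directions $(\cos\theta,\sin\theta)$ and $(-\sin\theta,\cos\theta)$.

\subsection{Signed distance to a geodesic}
The curves $\gamma_z$ form a compact smooth family of embedded circles, so they have tubular neighbourhoods of a common width. For $q$ in the tube around $\gamma_z$, write
$$
q=\exp_{\gamma_z(t)}\bigl(\rho N_z(t)\bigr),\qquad |\rho|=d(q,\gamma_z).
$$
This defines smooth functions $t(z,q)\in\RR/2\pi\mathbb Z$ and $\rho(z,q)\in\RR$. By compactness we have, uniformly in $z$ and $q$,
\begin{equation}\label{eq:fermi}
d\bigl(q,\gamma_z(t+s)\bigr)\asymp\sqrt{\rho^2+s^2}\qquad\text{for }|s|\leqslant\pi,
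\end{equation}
and the ratio of the two sides tends to $1$ as $(\rho,s)\to0$.

\begin{lemma}[First variation]\label{lem:variation}
For fixed $q$ one has
$$
X\rho=0,\qquad H\rho=-y_H(t),\qquad V\rho=-y_V(t),\qquad Vt=\OO(|\rho|).
$$
\end{lemma}

\begin{proof}
The geodesic flow does not change the oriented curve $\gamma_z$, so $X\rho=0$. Write $\gamma_z(t)=\exp_q(-\rho n)$, where $n\in S_q\Sigma$ is the parallel transport of $N_z(t)$ to $q$. Differentiate this identity along $Y\in\{H,V\}$. The left side gives $(Yt)\dot\gamma_z+y_Y(t)N_z$. By the Gauss lemma, the right side gives $-(Y\rho)N_z+\OO(|\rho|)\dot\gamma_z$.
\end{proof}

Call a pair $(z,q)$ \emph{critical} if $\rho=V\rho=0$ there. By the lemma, this means that $q=\gamma_z(0)$ or $q=\gamma_z(\tau(z))$, and it implies $H\rho\neq0$.

\begin{lemma}[Degree and order of vanishing]\label{lem:degree}
Suppose that $p=\gamma_{\theta_0}(\tau(\theta_0))$, where $\theta_0\in S_{p_\star}\Sigma$ has degree $k\leqslant\infty$. Then $b(\theta)=\rho(\theta,p)$ vanishes at $\theta_0$ to order exactly $k+1$.
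\end{lemma}

\begin{proof}
Let $n\leqslant\infty$ be the order of vanishing of $b$, and write $t(\theta)=t(\theta,p)$. Since $\tau$ is a simple zero of $y_V$, Lemma~\ref{lem:variation} gives, near $\theta_0$,
$$
|b'|\asymp|t-\tau|\qquad\text{and}\qquad t'=\OO(|b|).
$$
So $t-\tau$ vanishes to order exactly $n-1$, while $t-t(\theta_0)$ vanishes to order at least $n+1$. As $t(\theta_0)=\tau(\theta_0)$, their difference $\tau-\tau(\theta_0)$ vanishes to order exactly $n-1$.
\end{proof}

\subsection{An \texorpdfstring{$L^2$}{L2} estimate}
Let $0<\sigma<1$. Near a non-critical pair $(z_0,q_0)$, either $d(q,\gamma_z)$ is bounded below or $\rho$ is a coordinate on the fibres. In both cases $z_0$ has a neighbourhood $\mathcal U$ such that
\begin{equation}\label{eq:noncritical}
\int_{S_x\Sigma\,\cap\,\mathcal U}d(q,\gamma_z)^{-\sigma}\,\dd z\leqslant C
\qquad\text{for all $x$ and all $q$ near $q_0$.}
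\end{equation}
Near critical pairs the same bound holds in $L^2$.

\begin{lemma}\label{lem:L2}
For $0<\sigma<1$ one has
$$
\sup_{q\in\Sigma}\int_\Sigma\Bigl(\int_{S_x\Sigma}d(q,\gamma_z)^{-\sigma}\,\dd z\Bigr)^2\dd x<\infty .
$$
\end{lemma}

\begin{proof}
By compactness and \eqref{eq:noncritical}, we may restrict $(z,q)$ to a small neighbourhood of a critical pair $(z_0,q_0)$. Take radial coordinates with $z_0=(0,0)$. For small $\theta,\theta'$ and for $q$ near $q_0$, consider the map
$$
x\longmapsto(\xi_1,\xi_2)=\Bigl(\rho(x,\theta),\ \frac{\rho(x,\theta')-\rho(x,\theta)}{\theta'-\theta}\Bigr).
$$
It depends smoothly on $(\theta,\theta',q)$ and equals $(\rho,V\rho)$ when $\theta=\theta'$. Since $X\rho$ vanishes identically, $XV\rho=-H\rho$. The Jacobian at $(z_0,q_0)$ is therefore
$$
X\rho\cdot HV\rho-H\rho\cdot XV\rho=(H\rho)^2\neq0 .
$$
Hence, for all nearby parameters, the map sends a fixed small disc $D$ injectively into $[-1,1]^2$, with Jacobian bounded below. Integrating first in $\xi_2$, we get
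$$
\int_D|\rho(x,\theta)|^{-\sigma}|\rho(x,\theta')|^{-\sigma}\dd x
\leqslant C\int_{[-1,1]^2}|\xi_1|^{-\sigma}\,|\xi_1+(\theta'-\theta)\xi_2|^{-\sigma}\dd\xi
\leqslant C|\theta'-\theta|^{-\sigma}.
$$
The right side is integrable in $(\theta,\theta')$.
\end{proof}

\section{Background material on Riesz potentials}\label{sec:background}

\subsection{Powers of \texorpdfstring{$1-\Delta$}{1-Delta}}
Put $g_t(r)=(4\pi t)^{-1}e^{-r^2/4t}$ and write $d=d(x,y)$. The Minakshisundaram--Pleijel expansion \cite[Theorem~2.30]{BGV} gives, uniformly for $x,y\in\Sigma$ and $0<t\leqslant1$,
$$
e^{t\Delta}(x,y)=g_t(d)\bigl(1+\OO(d^2+t)\bigr)+\OO(t).
$$
The heat kernel is also bounded for $t\geqslant1$. So the kernel $k_t$ of $e^{t(\Delta-1)}$ satisfies
\begin{equation}\label{eq:heat}
|k_t(x,y)-g_t(d)|\leqslant\begin{cases}C\bigl(e^{-d^2/8t}+t\bigr)&\text{if }t\leqslant1,\\ C/t&\text{if }t\geqslant1.\end{cases}
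\end{equation}
The operators $P=(1-\Delta)^\alpha$ and $G=P^{-1}$ preserve $\mathscr C^\infty(\Sigma)$, and the spectral theorem gives
\begin{equation}\label{eq:PG}
P=\frac1{|\Gamma(-\alpha)|}\int_0^\infty\bigl(1-e^{t(\Delta-1)}\bigr)\frac{\dd t}{t^{1+\alpha}},\qquad
G=\frac1{\Gamma(\alpha)}\int_0^\infty e^{t(\Delta-1)}\frac{\dd t}{t^{1-\alpha}} .
\end{equation}
The kernel of $G$ is positive, symmetric and continuous off the diagonal, and $G1=1$. By \eqref{eq:heat},
\begin{equation}\label{eq:G}
G(x,y)=\kappa\,d(x,y)^{2\alpha-2}+\OO(1),\qquad \kappa=\frac{\Gamma(1-\alpha)}{4^\alpha\pi\Gamma(\alpha)} .
\end{equation}
In particular $x\mapsto G(x,\cdot)\in L^1$ is continuous. Let $\mathscr B$ be the space of bounded Borel functions with the supremum norm. By the Arzel\`a--Ascoli theorem, $G:\mathscr B\to\mathscr C(\Sigma)$ is compact.

\subsection{The equilibrium measure of the disc}
On $\RR^2$, consider the probability density $\nu$ and its potential $h$ given by
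$$
\nu(y)=\frac{1-\alpha}{\pi}\,(1-|y|^2)^{-\alpha}\,\one_{|y|<1},\qquad h(x)=\kappa\int|x-y|^{2\alpha-2}\nu(y)\,\dd y .
$$
Riesz's formula \cite{Rie}, \cite[Appendix]{Lan} states that
$$
\int_{|y|<1}|x-y|^{2\alpha-2}(1-|y|^2)^{-\alpha}\,\dd y=\frac{\pi^2}{\sin\pi\alpha}\qquad\text{for }|x|\leqslant1 .
$$
Thus $h$ is constant on the closed unit disc, with value
$$
h_0=\frac{\Gamma(1-\alpha)\Gamma(2-\alpha)}{4^\alpha\pi}.
$$
A disc of radius $r$ has $\nu$-mass $\OO(r^{2-\alpha})$. So the region $|x-y|<r$ contributes $\OO(r^\alpha)$ to $h(x)$, and $h$ is continuous. It is also radial and positive, and $h(x)\sim\kappa|x|^{2\alpha-2}$ at infinity. It follows that
\begin{equation}\label{eq:h}
h(x)\asymp(1+|x|)^{2\alpha-2},\qquad \frac{h(x')}{h(x)}\to1\ \text{ uniformly as }\ \frac{|x'|}{|x|}\to1 .
\end{equation}

\section{The generator and its Green kernel}\label{sec:generator}

\subsection{Long jumps and restarts}
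Fix $r_0>0$ smaller than the injectivity radius, so that $\tau>r_0$. Since geodesics are $2\pi$-periodic, the operator of long jumps is
$$
J\phi(x)=c_\alpha\int_{|v|>r_0}\frac{\phi(\exp_xv)}{|v|^{2+2\alpha}}\,\dd v
=\int_{S_x\Sigma}\int_0^{2\pi}w(s)\,\phi(\gamma_z(s))\,\dd s\,\dd z ,
$$
where $w(s)$ is the sum of $c_\alpha r^{-1-2\alpha}$ over all $r>r_0$ congruent to $s$ modulo $2\pi$. We have $w\asymp1$, and $w$ is smooth on $\left]r_0,2\pi\right[$. The Liouville measure is invariant under the geodesic flow and under $z\mapsto-z$. Hence $J$ is symmetric and $\Pi A=0$.

The map $(z,s)\mapsto\gamma_z(s)$ sends $S_x\Sigma\times[0,2\pi]$ onto $\Sigma$ with bounded Jacobian. By the area formula there is a constant $\lambda$, with $0<\lambda<J1$, such that
\begin{equation}\label{eq:doeblin}
J\phi\geqslant\lambda\,\Pi\phi\qquad\text{for all }\phi\geqslant0 .
\end{equation}

In \cite{AE}, the process $(X_t)$ is the projection of a process on the frame bundle driven by a planar isotropic $2\alpha$-stable process. Its law does not depend on the initial frame. The driving jumps longer than $r_0$ occur at the times of a Poisson process of constant rate $J1$, independent of the shorter jumps. At such a time the particle moves from $x$ to a point with law $J(x,\cdot)/J1$.

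By \eqref{eq:doeblin}, we may draw this point in two steps without changing the law of $(X_t)$. With probability $\lambda/J1$ we take it uniform on $\Sigma$, independently of the past. Otherwise we draw it from the normalized measure $J(x,\cdot)-\lambda\Pi$. We call the jumps of the first kind \emph{restarts}. They form a Poisson process of rate $\lambda$, and the strong Markov property holds for $(X_t)$ together with its restart times.

Let $\zeta$ be the first restart time. Then $X_\zeta$ is uniform and independent of $(X_t)_{t<\zeta}$. Define
$$
U\phi(x)=\E_x\int_0^\zeta\phi(X_t)\,\dd t,\qquad\text{so that }U1=1/\lambda .
$$
For smooth $\phi$, Dynkin's formula at time $\zeta$ reads $\Pi\phi-\phi=UA\phi$. Equivalently,
\begin{equation}\label{eq:dynkin}
U(\lambda\Pi-A)\phi=\phi .
\end{equation}

\subsection{Comparison with the spectral operator}

\begin{lemma}\label{lem:generator}
On $\mathscr C^\infty(\Sigma)$ one has $\lambda\Pi-A=P-W$, where $W=J+R$ and $R$ is an integral operator with $|R(x,y)|\leqslant C\,d(x,y)^{-2\alpha}$.
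\end{lemma}

\begin{proof}
Put $M_t\phi(x)=\int_{T_x\Sigma}g_t(|v|)\,\phi(\exp_xv)\,\dd v$. We have $M_t1=1$ and
$$
\frac1{|\Gamma(-\alpha)|}\int_0^\infty g_t(r)\frac{\dd t}{t^{1+\alpha}}=c_\alpha r^{-2-2\alpha}.
$$
Symmetrizing \eqref{eq:A} in $v$ and using Fubini's theorem, we see that $A$ is given by the same integral in $t$ with $M_t-1$ in place of $g_t$. When we add the formula \eqref{eq:PG} for $P$, the identity terms cancel:
$$
(P+A)\phi=\frac1{|\Gamma(-\alpha)|}\int_0^\infty\bigl(M_t-e^{t(\Delta-1)}\bigr)\phi\,\frac{\dd t}{t^{1+\alpha}} .
$$
The part of $M_t$ with $|v|>r_0$ contributes $J\phi$. The remaining part has kernel $g_t(d)(1+\OO(d^2))\one_{d\leqslant r_0}$, which satisfies the same estimate \eqref{eq:heat} as $k_t$. So $P+A-J$ has a kernel bounded by
$$
C\int_0^1\bigl(e^{-d^2/8t}+t\bigr)\frac{\dd t}{t^{1+\alpha}}+C\int_1^\infty\frac{\dd t}{t^{2+\alpha}}\leqslant C\,d^{-2\alpha}.
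$$
Take $R=P+A-J-\lambda\Pi$.
\end{proof}

The kernel of $JG$ is
\begin{equation}\label{eq:JG}
JG(x,q)=\int_{S_x\Sigma}F(z,q)\,\dd z,\qquad F(z,q)=\int_0^{2\pi}w(s)\,G(\gamma_z(s),q)\,\dd s .
\end{equation}
By symmetry, $GJ(q,x)=JG(x,q)$.

\begin{lemma}\label{lem:F}
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $0<\beta\leqslant\alpha$ and $\beta<1/2$, then $F(z,q)\leqslant C\,d(q,\gamma_z)^{2\beta-1}$.
\item If $\alpha<1/2$, there is $c_1>0$ such that $F\sim c_1w(t)|\rho|^{2\alpha-1}$ as $\rho\to0$, uniformly for $t$ in compact subsets of $\left]r_0,2\pi\right[$.
\end{enumerate}
\end{lemma}

\begin{proof}
Outside the tube around $\gamma_z$, the function $F$ is bounded. Inside it, substitute $s=t+|\rho|s'$ and use \eqref{eq:fermi}. The bound $G\leqslant Cd^{2\beta-2}$ gives (i). Dominated convergence and \eqref{eq:G} give (ii), with $c_1=\kappa\int_\RR(1+s^2)^{\alpha-1}\dd s$.
\end{proof}

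\subsection{Expansion of the Green kernel}
By Lemmas~\ref{lem:F}(i) and~\ref{lem:L2}, the norms $\|JG(\cdot,q)\|_{L^2}$ are bounded uniformly in $q$. The kernels of $RG$ and $GR$ are $\OO(1+|\log d|)$, since the exponents $2\alpha$ and $2-2\alpha$ add up to the dimension. It follows that $GRG$ has a bounded kernel. By the Minkowski and Cauchy--Schwarz inequalities, it also follows that
\begin{equation}\label{eq:mapping}
\|WG\phi\|_{L^2}\leqslant C\|\phi\|_{L^1},\qquad
\sup|GJ\phi|+\sup|GW\phi|\leqslant C\|\phi\|_{L^2}.
\end{equation}

\begin{proposition}\label{prop:green}
The operator $U$ maps $\mathscr B$ into $\mathscr C(\Sigma)$ and satisfies $\lambda\Pi U=\Pi$. For $\phi\in\mathscr B$, we have at every point of $\Sigma$
\begin{equation}\label{eq:green}
U\phi=G\phi+GJG\phi+\OO(\|\phi\|_{L^1}).
\end{equation}
\end{proposition}

By monotone convergence, \eqref{eq:green} and the identity $\lambda\Pi U=\Pi$ extend to integrable Borel functions $\phi\geqslant0$.

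\begin{proof}
Put $K=WG$. For smooth $\phi$, Lemma~\ref{lem:generator} gives $(1-K)\phi=(\lambda\Pi-A)G\phi$. Applying $U$ and $\Pi$, and using \eqref{eq:dynkin} and $\Pi A=0$, we obtain
$$
U(1-K)=G,\qquad \Pi(1-K)=\lambda\Pi G .
$$
At each point these are identities between finite measures, so they hold on all of $\mathscr B$.

The operator $K$ is compact on $\mathscr B$, because $G$ is compact and $W$ is bounded. If $\phi=K\phi$, the first identity gives $G\phi=0$, and so $\phi=WG\phi=0$. By the Fredholm alternative, $1-K$ is invertible. Therefore $U=G(1-K)^{-1}$ takes values in $\mathscr C(\Sigma)$, and $\lambda\Pi U=\Pi$.

Thus $\lambda U$ is a Markov kernel that preserves the area measure. By Jensen's inequality it is a contraction for the $L^2$ norm. Now the identity $(1-K)^{-1}=1+K+K(1-K)^{-1}K$ gives
$$
U=G+GJG+GRG+(GW)\,U\,(WG).
$$
The third term has a bounded kernel, and by \eqref{eq:mapping} the fourth is $\OO(\|\phi\|_{L^1})$ on $\phi$.
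\end{proof}

\section{The expected capture time}\label{sec:expected}

\subsection{A renewal identity}
Let $\psi(x)=\PP_x(T<\zeta)$ be the probability of capture before the first restart. Since $\psi=1$ on $B$, we have $\overline\psi>0$.

\begin{lemma}\label{lem:renewal}
One has
$$
\ub+\frac1\lambda=\frac1{\lambda\overline\psi},\qquad \ub-\ue+\frac1\lambda=\frac{\psi}{\lambda\overline\psi}.
$$
\end{lemma}

\begin{proof}
Each restart lands in $B$ with probability $|B|/|\Sigma|$, so $\ue$ is bounded. Stopping the compensated Poisson process of restarts at $T\wedge\zeta$ gives
$$
\lambda\,\E_x[T\wedge\zeta]=\PP_x(\zeta\leqslant T)=1-\psi(x).
$$
The event $\{\zeta\leqslant T\}$ depends only on the path before $\zeta$, and on it the search begins again from a uniform point. Hence $\ue=(1-\psi)(\lambda^{-1}+\ub)$. Taking the mean gives the first identity, and the second follows.
\end{proof}

\subsection{The mean and the continuity of the capture time}
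Take normal coordinates centred at $p_\star$. Let $\nu_\eps$ be the density, with respect to area, of the image of $\nu(y)\,\dd y$ under $y\mapsto\exp_{p_\star}(\eps y)$. It is a probability density that vanishes outside $B$. Put $h_\eps=G\nu_\eps$, so that $\int h_\eps=1$.

Write $o_\delta(1)$ for a quantity that tends to $0$ with $\delta$, uniformly in all other variables. By \eqref{eq:G} we have $G(x,x')=(1+o_\delta(1))\,\kappa|x-x'|^{2\alpha-2}$ for $|x|,|x'|\leqslant\delta$. So for $\eps\leqslant\delta/2$,
\begin{equation}\label{eq:heps}
h_\eps(x)=(1+o_\delta(1))\,\eps^{2\alpha-2}h(x/\eps)\ \ \text{on }B(p_\star,\delta),\qquad
h_\eps\leqslant C_\delta\ \ \text{elsewhere}.
\end{equation}

\begin{proposition}\label{prop:potential}
As $\eps\to0$ we have, uniformly in $x$ and in the centre $p_\star$,
\begin{equation}\label{eq:psi}
U\nu_\eps(x)=(1+o(1))\,h_0\,\eps^{2\alpha-2}\,\psi(x).
\end{equation}
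Consequently \eqref{eq:mean} holds, and
\begin{equation}\label{eq:deviation}
\ub-\ue+\lambda^{-1}=(1+o(1))\,|\Sigma|\,U\nu_\eps .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:heps} with $\delta$ fixed, $h_\eps\leqslant C\eps^{2\alpha-2}$. Since $\int h_\eps=1$, the bound \eqref{eq:mapping} gives
$$
GJh_\eps\leqslant C\|h_\eps\|_{L^2}\leqslant C\eps^{\alpha-1}=o(\eps^{2\alpha-2}).
$$
Now \eqref{eq:green} and \eqref{eq:heps} with $\delta=2\eps$ show that
\begin{equation}\label{eq:onball}
U\nu_\eps=(1+o(1))\,h_0\,\eps^{2\alpha-2}\qquad\text{uniformly on }\overline B .
\end{equation}
As $\nu_\eps$ vanishes outside $B$, the strong Markov property gives
$$
U\nu_\eps(x)=\E_x\bigl[\one_{T<\zeta}\,U\nu_\eps(X_T)\bigr].
$$
Since $X_T\in\overline B$, this proves \eqref{eq:psi}. Take the mean of \eqref{eq:psi} and use $\lambda\Pi U\nu_\eps=1/|\Sigma|$. We find $1/(\lambda\overline\psi)\sim|\Sigma|h_0\eps^{2\alpha-2}$, and Lemma~\ref{lem:renewal} gives both conclusions.
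\end{proof}

\begin{corollary}
For every $\eps>0$, the function $\ue$ is continuous on $\Sigma$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:renewal} it suffices to treat $\psi$. Any $x\in\overline B$ lies in the closure of arbitrarily small balls contained in $B$. By \eqref{eq:psi} and \eqref{eq:onball}, the probability of entering such a ball from $x$ before $\zeta$ tends to $1$ as the ball shrinks. So $\psi=1$ on $\overline B$. Next, put
$$
\psi_n(x)=1-\E_x\exp\Bigl(-n\int_0^\zeta\one_B(X_t)\,\dd t\Bigr).
$$
The Markov property gives $\psi_n=U\bigl(n\one_B(1-\psi_n)\bigr)$, so $\psi_n$ is continuous by Proposition~\ref{prop:green}. Since $B$ is open and paths are right-continuous, $\psi_n$ increases to $\psi$. Finally $\psi_n(x)=\E_x[\one_{T<\zeta}\,\psi_n(X_T)]$, so
$$
0\leqslant\psi-\psi_n\leqslant\sup_{\overline B}\,(1-\psi_n).
$$
The right side tends to $0$ by Dini's theorem.
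\end{proof}

\subsection{Reduction to an integral over directions}
Fix $p\neq p_\star$, so that $h_\eps(p)=\OO(1)$. By \eqref{eq:deviation}, \eqref{eq:green} and \eqref{eq:JG},
\begin{equation}\label{eq:Q}
\ub-\ue(p)=(1+o(1))\,|\Sigma|\,Q(\eps)+\OO(1),\qquad
Q(\eps)=\int_\Sigma h_\eps(x)\int_{S_x\Sigma}F(z,p)\,\dd z\,\dd x .
\end{equation}
Use radial coordinates $(x,\theta)$ centred at $p_\star$, and evaluate $\rho$, $t$ and $F$ at $q=p$. The compact set
$$
Z=\{\theta:\gamma_\theta(\tau(\theta))=p\}
$$
consists of the directions $\theta$ for which the pair $((0,\theta),p)$ is critical. Let $\Theta$ be a compact neighbourhood of $Z$ in the circle, empty if $Z$ is. We take it so small that, on $\Theta$, the functions
$$
b(\theta)=\rho(0,\theta),\qquad t(\theta)=t(0,\theta),\qquad j(\theta)=H\rho(0,\theta)
$$
are defined and satisfy $r_0<t(\theta)<2\pi$ and $j(\theta)\neq0$. Put $a=b/j$.

For $0<\beta<1/4$, integrating in $\xi_2$ and then scaling gives
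\begin{equation}\label{eq:composition}
\int_{\RR^2}|\xi-y|^{2\beta-2}\,|\xi_1-s|^{2\beta-1}\,\dd\xi=C_\beta\,|y_1-s|^{4\beta-1},\qquad 0<C_\beta<\infty .
\end{equation}
When $4\alpha<1$, define
$$
\Phi(s)=\int_{\RR^2}h(\xi)\,|\xi_1-s|^{2\alpha-1}\,\dd\xi
=C\int_{-1}^1(1-r^2)^{\frac12-\alpha}\,|r-s|^{4\alpha-1}\,\dd r .
$$
The second expression follows from \eqref{eq:composition} and the definition of $h$. It shows that $\Phi$ is positive and continuous, with $\Phi(s)\sim c_2|s|^{4\alpha-1}$ as $|s|\to\infty$ for some $c_2>0$. In particular $\Phi(s)\asymp(1+|s|)^{4\alpha-1}$. Finally, put
$$
I(\eps)=\eps^{4\alpha-1}\int_\Theta m(\theta)\,\Phi\Bigl(\frac{a(\theta)}\eps\Bigr)\dd\theta,\qquad
m(\theta)=c_1\,w(t(\theta))\,|j(\theta)|^{2\alpha-1}.
$$
The weight $m$ is positive and continuous.

\begin{proposition}\label{prop:reduction}
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $\int_\Theta|a|^{4\beta-1}\dd\theta<\infty$ for some $\beta\in\left]0,\alpha\right]$ with $4\beta<1$, then $\ub-\ue(p)=\OO(1)$.
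\item If $4\alpha<1$ and $I(\eps)\to\infty$, then $\ub-\ue(p)\sim|\Sigma|\,I(\eps)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\delta$ be small and $\eps\leqslant\delta/2$. The points $x\notin B(p_\star,\delta)$ contribute $\OO_\delta(1)$ to $Q(\eps)$, because $h_\eps\leqslant C_\delta$ there and $JG(\cdot,p)$ is integrable. For $|x|<\delta$, Lemma~\ref{lem:F}(i), \eqref{eq:noncritical} and compactness give $\int_{\theta\notin\Theta}F\,\dd\theta\leqslant C$. Since $\int h_\eps=1$, we obtain
\begin{equation}\label{eq:local}
Q(\eps)=\int_\Theta\Bigl(\int_{B(p_\star,\delta)}h_\eps(x)\,F(x,\theta)\,\dd x\Bigr)\dd\theta+\OO_\delta(1).
\end{equation}

For $\theta\in\Theta$, change variables in the inner integral to
$$
\xi_1=a(\theta)-\frac{\rho(x,\theta)}{j(\theta)},\qquad \xi_2=x_1\cos\theta+x_2\sin\theta .
$$
This map fixes the origin. Its differential there is an isometry, because $X\rho=0$ and $H\rho=j$. So, uniformly in $\theta$, it is a diffeomorphism from $B(p_\star,\delta)$ onto a set $D_\theta$ containing $\{|\xi|<\delta/2\}$, and
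$$
|\xi|=(1+\OO(\delta))|x|,\qquad \dd x=(1+\OO(\delta))\,\dd\xi,\qquad |\rho|=|j|\,|\xi_1-a| .
$$

(i) By \eqref{eq:heps} and \eqref{eq:h} we have $h_\eps\leqslant C|\xi|^{2\beta-2}$, and Lemma~\ref{lem:F}(i) gives $F\leqslant C|\xi_1-a|^{2\beta-1}$. By \eqref{eq:composition}, the inner integral in \eqref{eq:local} is at most $C|a(\theta)|^{4\beta-1}$. So $Q(\eps)$ is bounded.

(ii) Let $\eta>0$. Lemma~\ref{lem:F} gives
$$
\bigl|F-c_1w(t)|\rho|^{2\alpha-1}\bigr|\leqslant\eta\,|\rho|^{2\alpha-1}+C_\eta ,
$$
and $w(t(x,\theta))=w(t(\theta))+\OO(\delta)$. Using also \eqref{eq:heps} and \eqref{eq:h}, we find that the inner integral in \eqref{eq:local} equals
$$
\bigl(1+\OO(\eta)+o_\delta(1)\bigr)\,m(\theta)\int_{D_\theta}\eps^{2\alpha-2}h(\xi/\eps)\,|\xi_1-a|^{2\alpha-1}\,\dd\xi+\OO_\eta(1).
$$
Replacing $D_\theta$ by $\RR^2$ changes the last integral by at most
$$
C\int_{|\xi|\geqslant\delta/2}|\xi|^{2\alpha-2}|\xi_1-a|^{2\alpha-1}\dd\xi
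\leqslant C\int_\RR(\delta+|\xi_1|)^{2\alpha-1}|\xi_1-a|^{2\alpha-1}\dd\xi_1\leqslant C_\delta ,
$$
since $4\alpha<1$. The integral over $\RR^2$ is $\eps^{4\alpha-1}\Phi(a/\eps)$. Hence
$$
Q(\eps)=\bigl(1+\OO(\eta)+o_\delta(1)\bigr)I(\eps)+\OO_{\eta,\delta}(1).
$$
Divide by $I(\eps)$, let $\eps\to0$, and then let $\eta,\delta\to0$. This gives $Q\sim I$, and \eqref{eq:Q} concludes the proof.
\end{proof}

If $p$ is not conjugate to $p_\star$, then $\Theta$ is empty, and Theorem~\ref{thm:main}(i) follows.

\subsection{The case of finite degree}
Suppose that every direction in $Z$ has finite degree. By Lemma~\ref{lem:degree}, each is an isolated zero of $b$. So the compact set $Z$ is finite, and $p$ has finite degree $k$. Write $Z=\{\theta_i\}$, and take for $\Theta$ a union of small disjoint intervals centred at the $\theta_i$. By Lemma~\ref{lem:degree}, on the $i$-th interval
$$
a(\theta)=(\theta-\theta_i)^{n_i}a_i(\theta),\qquad\text{where $a_i$ does not vanish and }\max_in_i=k+1 .
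$$

If $4\alpha>k/(k+1)$, choose $\beta\leqslant\alpha$ with $k/(k+1)<4\beta<1$. Then $n_i(1-4\beta)<1$ for all $i$, and Proposition~\ref{prop:reduction}(i) gives the bound $\OO(1)$.

Now let $4\alpha\leqslant k/(k+1)$. Fix $i$, write $n=n_i$, and substitute $\theta=\theta_i+\eps^{1/n}s$. The $i$-th interval contributes to $I(\eps)$ the term
$$
\eps^{4\alpha-1+1/n}\int_{|s|\leqslant\ell\eps^{-1/n}}m(\theta)\,\Phi\bigl(s^na_i(\theta)\bigr)\,\dd s ,
$$
where $2\ell$ is the length of the interval. The integrand is comparable to $(1+|s|)^{-n(1-4\alpha)}$, so there are three cases.
\begin{itemize}
\item If $n(1-4\alpha)>1$, the integral tends to $m(\theta_i)\int_\RR\Phi(s^na_i(\theta_i))\,\dd s>0$ by dominated convergence.
\item If $n(1-4\alpha)=1$, the power of $\eps$ in front is zero. As $|s|\to\infty$ and $\theta\to\theta_i$, the integrand is asymptotic to $c_3/|s|$, where $c_3=c_2m(\theta_i)|a_i(\theta_i)|^{4\alpha-1}$. For any fixed $L$, the ranges $|s|\leqslant L$ and $|\theta-\theta_i|\geqslant1/L$ contribute $\OO_L(1)$. So the term is asymptotic to $(2c_3/n)\log(1/\eps)$.
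\item If $n(1-4\alpha)<1$, the term is bounded.
\end{itemize}
The intervals with $n_i=k+1$ dominate the sum. They fall in the first case if $4\alpha<k/(k+1)$, and in the second if $4\alpha=k/(k+1)$. Proposition~\ref{prop:reduction}(ii) now gives Theorem~\ref{thm:main}(ii).

\begin{remark}\label{rem:critical}
The logarithmic case occurs on every orientable Zoll surface that is not round. The curve $\theta\mapsto\gamma_\theta(\tau(\theta))$ has speed $|\tau'|$. Green's theorem \cite{Gre} says that if this curve is constant for every $p_\star$, then the surface is round. So for some $p_\star$ its image has positive length, while the image of $\{\tau'=0\}$ has length zero. Hence some conjugate point $p$ has degree $1$, and $\ub-\ue(p)$ is unbounded for $\alpha=1/8$.
\end{remark}

\subsection{The case of infinite degree}
Suppose that $p$ has infinite degree and $4\alpha<1$. By the first paragraph of the previous subsection, some $\theta_0\in Z$ has infinite degree. By Lemma~\ref{lem:degree}, the function $a$ is flat at $\theta_0$. We have
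$$
I(\eps)\asymp\eps^{4\alpha-1}f(\eps),\qquad
f(\eps)=\frac1{2\pi}\int_\Theta\Bigl(1+\frac{|a(\theta)|}\eps\Bigr)^{4\alpha-1}\dd\theta\in\left]0,1\right].
$$
For each $n$ and all small $\eps$, flatness gives $|a(\theta)|\leqslant\eps$ when $|\theta-\theta_0|\leqslant\eps^{1/n}$. Hence $f(\eps)\geqslant c\,\eps^{1/n}$. It follows that $\eps^{-\delta}f(\eps)\to\infty$ for every $\delta>0$, and in particular that $I(\eps)\to\infty$. Proposition~\ref{prop:reduction}(ii) gives Theorem~\ref{thm:main}(iii).

Finally, suppose that $p$ is the only conjugate point of $p_\star$. Then $Z$ is the whole circle and $b$ vanishes identically, so the degree is infinite by Lemma~\ref{lem:degree}. For $4\alpha<1$ we have exactly
$$
I(\eps)=\eps^{4\alpha-1}\,\Phi(0)\int_0^{2\pi}m(\theta)\,\dd\theta .
$$
Proposition~\ref{prop:reduction}(ii) gives (iv), which completes the proof of Theorem~\ref{thm:main}. \qed

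\end{document}
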